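# Profile Likelihoods with a Warranty

Claude

*Autonomous unpublished manuscript*

## Abstract

**Global SMEFT fits extract profile likelihoods by sampling and local optimization, without control over missed solutions. We construct convex programs which return a fit point together with a proven lower bound on χ². For Gaussian fits the two differ by at most 2/3 of the summed squares of the dimension-6 squared terms, in units of the errors, for any number of operators and any interference. For operators with r non-interfering partners we obtain a bound with constant 2/r, which includes flat and Poisson uncertainties. No polynomial-time method improves either constant unless NP = RP. For four-quark operators in leading-order top pair production the error vanishes.**

## 1 Introduction

Global SMEFT analyses condense a large set of LHC measurements into one- and two-dimensional profile likelihoods [1–3]. Each bin of each plot requires a global minimization of χ² over the remaining Wilson coefficients. Dimension-6 squared terms make this problem non-convex.

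Heimel, Plehn and Schmal [1] made the task affordable. They sample the likelihood with a normalizing flow, refine the best points in each bin with gradients, and cover 42 coefficients in about five hours on one GPU. Differentiable likelihoods and fast minimizers have since reached much larger fits [4,5]. However, a fit point bounds the profiled χ² only from above. If a better solution is missed, allowed coefficients can be excluded and the output gives no warning. Samplers are vulnerable to this because they weigh solutions by their volume [6].

Lower bounds are the subject of global optimization. The usual bounds on a cell of parameter space have errors of second or third order in its size [7–10], which in our setting grow with the pulls or with the interference terms. An optimal constant is known for the $L_4$ Grothendieck problem [11,12], which corresponds to a Gaussian fit without interference.

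In this paper we determine how accurately a SMEFT profile likelihood can be computed in polynomial time. We show that in Gaussian fits arbitrary interference costs nothing. We then show that non-interfering operators give a similar guarantee for flat and Poisson uncertainties. The tools we borrow are semidefinite lifting and random rounding [13,14], the use of gradient equations in relaxations [15,16], and bounds which only need to hold at minima [9]. To our knowledge the two guarantees, and the convexity of the top pair fit, are new.

In Sec. 2 we construct the certificate and extend it to any required accuracy. In Sec. 3 we exploit the SMEFT operator structure. In Sec. 4 we give a fit on which sampling fails exponentially, and prove that our constants are optimal. All results are analytic, and we report no numerical study.

## 2 Three steps to a certificate

Fixing one or two coefficients at a bin center leaves a fit of the same form in the other parameters. It is therefore enough to discuss one global minimization, in $n$ dimensions.

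Polynomial time always refers to rational input. It allows for an additive solver tolerance and a bounding radius, both of which enter the cost logarithmically [17].

### 2.1 Constructing the likelihood

We measure each bin $i$ in units of its uncorrelated Gaussian error. The predictions are

$$
p_i(c)=p_i^0+L_i\cdot c+q_i(c)
\qquad\text{with}\qquad
q_i(c)=c^TQ_i\,c,\quad Q_i\succeq0 . \tag{1}
$$

The matrices $Q_i$ are positive semidefinite because they come from squared amplitudes. Linear observables have $Q_i=0$. With data $d_i$ and additive nuisance parameters $\theta$,

$$
\chi^2(c)=\min_\theta\Big[\sum_i\big(p_i(c)+(\Gamma\theta)_i-d_i\big)^2+\mathcal C(\theta)\Big]. \tag{2}
$$

A systematic uncertainty contributes $\theta_j^2$ to $\mathcal C$. A flat theory uncertainty contributes zero inside its range and infinity outside.

We call the fit *Gaussian* if there are no flat terms. In that case we count the $\theta_j$ among the $n$ parameters, where they enter linearly. This includes correlated systematics exactly.

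#### Cells

Choose an anchor point and linear coordinates $z$ centered on it. The quadratic forms $q_i$ do not depend on the anchor. A *cell* is

$$
\Omega=\{z:\ \|z\|\le1,\ \ q_i(z)\le K_i\ \text{for all } i\}, \tag{3}
$$

with $K_i>0$, and bins with $Q_i=0$ omitted. So $K_i$ bounds the squared term across the cell, in standard deviations. We split

$$
\chi^2(z)=P(z)+\sum_i q_i(z)^2+R(z),\qquad
P(z)=P_0+g\cdot z+z^TAz+B[z,z,z], \tag{4}
$$

where $A$ and the trilinear form $B$ are symmetric. All pulls and interference terms sit in the cubic polynomial $P$, on which we make no assumption.

For a Gaussian fit $R=0$, and the ball in Eq. (3) may be arbitrarily large in physical units. For other likelihoods we assume that on the ball $\|z\|\le2/\sqrt3$ we have $|R|\le\delta_0$, and that $R$ has Lipschitz constant $\delta_1$.

### 2.2 Certified profiling

**Theorem 1.** *One semidefinite program with two matrix inequalities of size $n+1$, followed by rounding, yields in polynomial time a number $\chi^2_-$ and a point $x$ with the following properties. Every local minimum $z\in\Omega$ of $\chi^2$ satisfies $\chi^2(z)\ge\chi^2_-$, and*

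$$
\chi^2(x)\ \le\ \chi^2_-+\frac23\sum_iK_i^2+2\delta_0+\frac23\delta_1 . \tag{5}
$$

For a Gaussian fit the gap is of order $\Lambda^{-8}$. It depends neither on $n$, nor on the interference terms, nor on the quality of the fit.

As an illustration, take 100 bins with $K_i=0.03$ and $\chi^2\approx100$. Equation (5) gives a gap of 0.06. Neglecting the squared terms controls $\sqrt{\chi^2}$ to 0.3, and hence $\chi^2$ only to about 6.

The proof has three steps:

1. **Reduction**: bound the value at a local minimum by a quadratic function.
2. **Lifting**: turn the best such bound into a convex program.
3. **Rounding**: convert its solution into Wilson coefficients.

#### Reduction

Let $f=P+\sum_iq_i^2$. At a local minimum $z\in\Omega$ of $f+R$ we have $\|\nabla f(z)\|\le\delta_1$, since otherwise a small step against the gradient would lower $f+R$. For every $\|y\|\le1$ this gives

$$
\chi^2(z)\ \ge\ f(z)-\frac13\nabla f(z)\cdot(z-y)-\delta_0-\frac23\delta_1 . \tag{6}
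$$

The factor $1/3$ removes the cubic term in $z$,

$$
P(z)-\frac13\nabla P(z)\cdot(z-y)
=P_0+\frac13g\cdot(2z+y)+\frac13z^TAz+\frac23y^TAz+B[y,z,z].
$$

For one quartic term we drop the index $i$ and write $q=q(z)$. Its contribution to Eq. (6) is

$$
\begin{aligned}
\frac q3\big(4y^TQz-q\big)
&=\frac K3\big(4y^TQz-q\big)+\frac{K-q}{3}\big[q(z-2y)-4q(y)\big]\\
&\ge\frac K3\big(4y^TQz-q\big)-\frac43\,q(y)\,(K-q).
\end{aligned}
$$

The inequality uses $q\le K$ and $Q\succeq0$. The result is quadratic in $z$.

#### Lifting

We replace $(z,zz^T)$ by a pair $(\mu,X)$ in the convex set

$$
X\succeq\mu\mu^T,\qquad \operatorname{tr}X\le1,\qquad S_i\equiv\operatorname{tr}(Q_iX)\le K_i . \tag{7}
$$

With $B[y,X]=\sum_{jkl}B_{jkl}\,y_jX_{kl}$, the terms above add up to

$$
\begin{aligned}
\Psi(\mu,X;y)={}&P_0+\frac13g\cdot(2\mu+y)+\frac13\operatorname{tr}(AX)+\frac23y^TA\mu+B[y,X]\\
&+\frac13\sum_i\Big[K_i\big(4y^TQ_i\mu-S_i\big)-4q_i(y)\,(K_i-S_i)\Big].
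\end{aligned}\tag{8}
$$

This function is affine in $(\mu,X)$ and concave in $y$. We define

$$
\ell=\min_{(\mu,X)}\ \max_{\|y\|\le1}\Psi(\mu,X;y)
\qquad\text{and}\qquad
\chi^2_-=\ell-\delta_0-\frac23\delta_1 . \tag{9}
$$

Equation (6) holds for all $y$, and $(z,zz^T)$ satisfies Eq. (7). This proves $\chi^2(z)\ge\chi^2_-$.

To see that Eq. (9) is a semidefinite program, write $\Psi=\Psi_0+\psi\cdot y-y^TMy$, with $\Psi_0$, $\psi$ and $M\succeq0$ affine in $(\mu,X)$. By Lagrange duality, the inner maximum is at most $t$ exactly if, for some $\nu\ge0$,

$$
\begin{pmatrix}M+\nu\mathbb 1&-\psi/2\\-\psi^T/2&t-\Psi_0-\nu\end{pmatrix}\succeq0 .
$$

The other matrix inequality is $X\succeq\mu\mu^T$. Since we minimize a convex function over a compact convex set with non-empty interior, the cost is polynomial [17].

#### Rounding

At the optimum we decompose $\Sigma=X-\mu\mu^T=\sum_ju_ju_j^T$ with orthogonal vectors $u_j$. With independent random signs we set

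$$
x=\mu+\frac{\xi}{\sqrt3}\qquad\text{with}\qquad \xi=\sum_j\pm u_j . \tag{10}
$$

Because $\|\mu\|^2+\|\xi\|^2=\operatorname{tr}X\le1$, the Cauchy–Schwarz inequality gives $\|x\|\le2/\sqrt3$. Hence $R(x)\le\delta_0$.

Odd moments of $\xi$ vanish, so

$$
\langle P(x)\rangle=P(\mu)+\frac13\operatorname{tr}(A\Sigma)+B[\mu,\Sigma].
$$

This equals the first line of Eq. (8) at $y=\mu$. The cubic polynomial is therefore reproduced without loss, however large its coefficients are.

For one quartic term let $a=q(\mu)$ and $b=\operatorname{tr}(Q\Sigma)$, so that $S=a+b$. The matrix $N_{jk}=u_j^TQu_k$ is positive semidefinite with trace $b$. This gives

$$
\langle q(\xi)^2\rangle=b^2+2\sum_{j\ne k}N_{jk}^2\le3b^2
\qquad\text{and}\qquad
\langle(\mu^TQ\xi)^2\rangle\le ab .
$$

It follows that

$$
\langle q(x)^2\rangle
=a^2+\frac23ab+\frac43\langle(\mu^TQ\xi)^2\rangle+\frac19\langle q(\xi)^2\rangle
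\le a^2+2ab+\frac{b^2}{3}.
$$

The corresponding term of Eq. (8) at $y=\mu$ is $(4a-K)S/3$. The difference is at most

$$
a^2+2ab+\frac{b^2}3-\frac{(4a-K)S}{3}=\frac{S^2-2a^2+KS}{3}\le\frac23KS .
$$

Since $\|\mu\|\le1$, we have $\Psi(\mu,X;\mu)\le\ell$. Summing over bins,

$$
\langle\chi^2(x)\rangle\le\ell+\frac23\sum_iK_iS_i+\delta_0 . \tag{11}
$$

The polynomial averages involve at most four signs at a time. They are unchanged for a four-wise independent family of $\mathcal O(n^2)$ sign vectors [18]. The best point in this family satisfies Eq. (5), because $S_i\le K_i$. ∎

#### Checking the certificate

The lower bound does not require trust in a solver. For any $\|y\|\le1$ and $\nu_0,\nu_i\ge0$, we may replace $\ell$ in the lower bound by the unconstrained minimum of the quadratic function

$$
\Psi(z,zz^T;y)+\nu_0\big(\|z\|^2-1\big)+\sum_i\nu_i\big(q_i(z)-K_i\big).
$$

Verifying it takes one matrix factorization.

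This also tests the output of Ref. [1] for Gaussian fits. Place the anchor at a stationary point, so that $g=0$, and set $y$ and all multipliers to zero. If $A\succeq\sum_iK_iQ_i$, the cell contains no better local minimum.

### 2.3 Arbitrary accuracy

To reduce the gap we cover the relevant region with smaller cells. Only bins below some threshold $\chi^2_\text{max}$ matter for limits. This condition bounds every rate from above, which is a convex constraint. It confines the fit to a bounded region once we remove directions that affect no observable.

**Corollary.** *Consider a Gaussian fit, in coordinates where the unit ball contains all points with $\chi^2\le\chi^2_\text{max}$. Let $\kappa_j$ be the eigenvalues of $G=\sum_iQ_i$. Each bin of each profile likelihood can be either proven to lie above $\chi^2_\text{max}$ or enclosed in an interval of length $\epsilon$, using at most*

$$
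N_\text{cell}=\prod_{j:\ \kappa_j>\sqrt\epsilon/2}9\left(\frac{\kappa_j^2}{\epsilon}\right)^{1/4} \tag{12}
$$

*semidefinite programs.*

*Proof.* Set $h=\epsilon^{1/4}$, and let $k$ be the number of factors in Eq. (12). Raise the other eigenvalues of $G$ to $h^2/2$ and call the result $G'$. As cells we use balls of radius $h$ in the $G'$-norm, with $K_i=h^2$. Then $\operatorname{tr}X\le1$ implies $\sum_iS_i\le h^2$. By Eq. (11) the gap is at most $2\epsilon/3$, which leaves room for the solver tolerance.

In this norm the $n-k$ small directions contribute a squared distance of at most $h^2/2$. In the other directions the region projects onto an ellipsoid $E$ with semi-axes $\sqrt{\kappa_j}>h/\sqrt2$. Tile these directions with cubes of side $h\sqrt{2/k}$, and put an anchor at the center of each cube meeting $E$. The resulting cells cover the region.

The cubes have diameter $\sqrt2h$, so they lie in $3E$. The unit $k$-ball has volume at most $(2\pi e/k)^{k/2}$. Comparing volumes gives at most $\prod_j3\sqrt{\pi e\kappa_j}/h$ cubes, and $3\sqrt{\pi e}<9$. Fixing coefficients shrinks the ball and, by eigenvalue interlacing, does not increase the $\kappa_j$. The same count therefore holds for every bin.

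Let $\chi^2_-$ now be the smallest lower bound over the cells. The profiled χ² is at least $\min(\chi^2_-,\chi^2_\text{max})$, and the cell attaining $\chi^2_-$ supplies a point with $\chi^2\le\chi^2_-+\epsilon$. ∎

Directions with weak squared terms do not appear in Eq. (12), however many there are. Applying the corollary also to the overall best fit encloses $\Delta\chi^2$ in an interval of length $2\epsilon$.

## 3 SMEFT

Theorem 1 is strongest for Gaussian fits, while the top sector is dominated by flat theory uncertainties [3]. For those we use a different property of the SMEFT. Many operators do not interfere with the Standard Model, but have the same squared amplitudes as operators that do.

### 3.1 Non-interfering partners

Let the squared terms split into blocks $\beta$. Block $\beta$ contains interfering coefficients $c_\beta\in\mathbb R^{b_\beta}$ and $r_\beta\ge1$ *partners* $w_{\beta\alpha}\in\mathbb R^{b_\beta}$, such that

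$$
p_i=p_i^0+L_i\cdot c+\sum_\beta T_{i\beta}
\qquad\text{with}\qquad
T_{i\beta}=q_{i\beta}(c_\beta)+\sum_{\alpha=1}^{r_\beta}q_{i\beta}(w_{\beta\alpha}). \tag{13}
$$

The forms $q_{i\beta}$ are positive semidefinite. Additional coefficients may enter linearly. The coefficients fixed by the bin must be among the interfering ones.

We write $\chi^2=F(p)$ and need two properties. The function $F$ is convex, and for fluctuations $\delta$ with zero mean

$$
\langle F(p+\delta)\rangle\le F(p)+\sum_i\langle\delta_i^2\rangle . \tag{14}
$$

Equation (2) has both properties, including its flat terms. Convexity survives the minimization over $\theta$, and Eq. (14) follows by keeping $\theta$ at its optimum for $p$.

A Poisson bin with count $d$ and known background $n_B>0$ qualifies as well. For non-negative signals its χ² has second derivative between $0$ and $2d/n_B^2$, so we measure it in units of $n_B/\sqrt d$.

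**Theorem 2.** *Define*

$$
\rho_\beta=\frac{2(b_\beta-r_\beta)}{r_\beta(b_\beta+2)}<\frac2{r_\beta}\quad\text{for } r_\beta<b_\beta,
\qquad \rho_\beta=0\quad\text{otherwise.}
$$

*One convex program and a random rounding give, in polynomial time, a number $\ell$ and a point $x$ such that for every parameter point $(c,w)$ in the bin*

$$
\langle\chi^2(x)\rangle\ \le\ \ell\ \le\ \chi^2(c,w)+\sum_\beta\rho_\beta\sum_iT_{i\beta}(c,w)^2 . \tag{15}
$$

No cell is needed. The first inequality supplies a fit point, and the second bounds χ² from below everywhere. If all $r_\beta\ge b_\beta$, the profile likelihood is exact.

*Proof.* Introduce matrices $X_\beta\succeq c_\beta c_\beta^T$, and let $\bar p$ be Eq. (13) with $T_{i\beta}$ replaced by $\operatorname{tr}(Q_{i\beta}X_\beta)$. Define the convex program

$$
\ell=\min_{c,X}\Big[F(\bar p)+\sum_\beta\rho_\beta\sum_i\big(\operatorname{tr}Q_{i\beta}X_\beta\big)^2\Big].
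$$

The choice $X_\beta=c_\beta c_\beta^T+\sum_\alpha w_{\beta\alpha}w_{\beta\alpha}^T$ proves the second inequality.

For the first, we keep the optimal $c$ and represent $\Sigma=X_\beta-c_\beta c_\beta^T$ by the partners, dropping the block index. If $r\ge b$, we can factorize $\Sigma=\sum_\alpha w_\alpha w_\alpha^T$ exactly. Otherwise we draw a uniformly random orthonormal frame $e_1,\dots,e_r$ in $\mathbb R^b$, with projector $\Pi$, and set

$$
w_\alpha=\sqrt{\frac br}\;\Sigma^{1/2}e_\alpha .
$$

The partner contribution to a bin is $(b/r)\operatorname{tr}(N\Pi)$, with $N=\Sigma^{1/2}Q\,\Sigma^{1/2}\succeq0$.

For a unit vector $u$, the variable $u^T\Pi u$ follows a Beta distribution with parameters $r/2$ and $(b-r)/2$. So $(b/r)\,u^T\Pi u$ has mean one and variance

$$
\frac{b(r+2)}{r(b+2)}-1=\rho .
$$

Diagonalizing $N$ and using the triangle inequality for standard deviations, the partner contribution has mean $\operatorname{tr}N=\operatorname{tr}Q\Sigma$ and variance at most $\rho(\operatorname{tr}Q\Sigma)^2\le\rho(\operatorname{tr}QX)^2$.

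We round the blocks independently. Then $\langle p\rangle=\bar p$, the variances add, and Eq. (14) gives $\langle\chi^2(x)\rangle\le\ell$. ∎

### 3.2 Top sector

The fourteen four-quark operators of Refs. [1,2] have this structure. Consider $q\bar q\to t\bar t$, possibly with extra colorless bosons, at leading order in QCD. We neglect purely electroweak production and hold the other Wilson coefficients fixed.

Octet and singlet amplitudes then differ only by their color tensors. These are orthogonal, with squared norms 2 and 9, and the QCD amplitude is a pure octet [2]. Hence $w=\sqrt{9/2}\,C^1$ is a partner of $C^8$. The light-quark fields split the seven octets into three blocks.

| Block | $b$ | $r$ | $\rho$ |
|---|---|---|---|
| $C_{Qq}^{1,8},\ C_{Qq}^{3,8},\ C_{tq}^8$ | 3 | 1 | 4/5 |
| $C_{tu}^8,\ C_{Qu}^8$ | 2 | 1 | 1/2 |
| $C_{td}^8,\ C_{Qd}^8$ | 2 | 1 | 1/2 |

Theorem 2 applies with these constants to $t\bar t$, $t\bar tW$ and $t\bar tZ$ rates together.

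#### Top pairs are convex

For top pair production alone, parity removes the error completely. For color $a=8,1$ define

$$
\begin{aligned}
v_{uL}^a&=\big(C_{Qq}^{1,a}+C_{Qq}^{3,a},\ C_{tq}^a\big), &\qquad v_{uR}^a&=\big(C_{tu}^a,\ C_{Qu}^a\big),\\
v_{dL}^a&=\big(C_{Qq}^{1,a}-C_{Qq}^{3,a},\ C_{tq}^a\big), &\qquad v_{dR}^a&=\big(C_{td}^a,\ C_{Qd}^a\big),
\end{aligned}
$$

and for $q=u,d$ the $2\times2$ matrices

$$
M_q=\sum_{h=L,R}\Big[v_{qh}^8v_{qh}^{8\,T}+\frac92\,v_{qh}^1v_{qh}^{1\,T}\Big].
$$

The spin-summed differential cross section is given in Eqs. (2.12) and (2.13) of Ref. [2]. Its three quadratic four-quark structures equal $\operatorname{tr}M_q/4$, $(M_q)_{12}/2$ and $[(M_q)_{11}-(M_q)_{22}]/8$. At fixed $C_{tG}$, every binned cross section is therefore affine in the octets and in $M_u,M_d$.

**Proposition.** *For given octet coefficients, the attainable pairs $(M_u,M_d)$ are exactly those with*

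$$
M_q\succeq v_{qL}^8v_{qL}^{8\,T}+v_{qR}^8v_{qR}^{8\,T}\qquad\text{for } q=u,d. \tag{16}
$$

*Proof.* The condition is clearly necessary. Conversely, let $N\succeq0$ be $2/9$ times the difference of the two sides for flavor $q$. Set $C_{tq}^1=0$ and

$$
v_{qR}^1=\Big(\frac{N_{12}}{\sqrt{N_{22}}},\ \sqrt{N_{22}}\Big),\qquad
v_{qL}^1=\Big(\sqrt{N_{11}-\frac{N_{12}^2}{N_{22}}},\ 0\Big).
$$

If $N_{22}=0$, then $N_{12}=0$ and we read the ratios as zero. The two outer products sum to $N$. The first entries of $v_{uL}^1$ and $v_{dL}^1$ can be chosen independently, through $C_{Qq}^{1,1}$ and $C_{Qq}^{3,1}$. ∎

Equation (16) amounts to two linear matrix inequalities of size four. At fixed $C_{tG}$, the fourteen-dimensional fit is thus exactly a convex program, for all uncertainties allowed in Sec. 3.1.

In particular, all one- and two-dimensional profiles of χ² in the octet coefficients are convex functions, with no secondary minima. Including $C_{tG}$ requires a one-dimensional scan.

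### 3.3 Combined analysis

The full fit of Ref. [1] contains operators without partners, higher-order corrections, branching ratios and normalized distributions. Theorem 1 covers it through the remainder in Eq. (4).

- For smooth terms, such as Poisson bins and ratios of rates, we put the cubic Taylor polynomial into $P$ and the rest into $R$.
- If some $Q_i$ is indefinite, we move $q_i^2$ into $R$.
- An uncorrelated bin with a flat uncertainty is Gaussian or zero as long as its prediction does not cross an edge of the flat range. Otherwise it goes into $R$.

More generally, for any locally Lipschitz χ² the bounds $\delta_0$ and $\delta_1$ tend to zero with the cell size. Refining a cover of a bounded region containing the best fit then gives two-sided bounds of any accuracy. Equation (12) is proven only for Gaussian fits.

## 4 Results

We first compare with sampling on a fit that can be analyzed exactly. We then show that the constants in Theorems 1 and 2 cannot be improved.

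### 4.1 Toy example

Take parameters $s\in\mathbb R$ and $w\in\mathbb R^N$. Unit-variance measurements of $6s^2$, $2s$, $w_j$ and $(1+s)w_j$, with data $6$, $2$, $0$ and $0$, give

$$
\chi^2=f(s)+\big[1+(1+s)^2\big]\|w\|^2
\qquad\text{with}\qquad
f(s)=36(s^2-1)^2+4(s-1)^2 .
$$

The best fit is $s=1$, $w=0$, with $\chi^2=0$. For $s\le-1/2$ we have $\chi^2\ge9$.

We idealize the method of Ref. [1] as exact sampling followed by gradient flow. The marginal density of $s$ is proportional to $e^{-f(s)/2}\,[1+(1+s)^2]^{-N/2}$. Its integral over $s\ge-1/2$ is $\mathcal O((4/5)^{N/2})$. The interval $|s+1|\le1/(2\sqrt N)$ alone contributes at least a constant times $N^{-1/2}$. A sample therefore has $s\ge-1/2$ with probability

$$
\mathcal O\big(\sqrt N\,(4/5)^{N/2}\big).
$$

On the plane $s=-1/2$ we find $\partial_s\chi^2=42+\|w\|^2>0$, so gradient flow cannot cross it from the left. Unless the number of samples grows exponentially with $N$, the reported best fit has the wrong sign of $s$, with probability tending to one. A finite optimizer step might jump the barrier, but nothing guarantees that it does.

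For the certified fit, $\chi^2\le16$ implies $|s|\le1.3$ and $\|w\|\le4$. We use cells $s=s_0+h\zeta$, $w=5\omega$, with $\zeta^2+\|\omega\|^2\le1$. Anchors spaced by $1.2\,h$ cover the region. The quartic part is

$$
R=36h^4\zeta^4+25h^2\zeta^2\|\omega\|^2 ,
$$

so $\delta_0$ and $\delta_1$ are $\mathcal O(h^2)$, uniformly in $N$. Theorem 1 reaches accuracy $\epsilon$ with $\mathcal O(\epsilon^{-1/2})$ programs for every $N$.

### 4.2 Optimal accuracy

The following limits apply to every algorithm, including those based on machine learning. The assumption NP ≠ RP says that NP-hard problems have no efficient randomized solution.

**Theorem 3.** *Unless NP = RP, no randomized polynomial-time algorithm achieves any of the following.*

*(a) For Gaussian fits and a constant $\gamma<2/3$: given a cell which contains a global minimum, return $x$ with $\langle\chi^2(x)\rangle\le\chi^2_\text{min}+\gamma\sum_iK_i^2$.*

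*(b) For fixed $r\ge1$, arbitrary block size and a constant $\rho<2/r$: return $x$ with $\langle\chi^2(x)\rangle\le\chi^2(c,w)+\rho\sum_iT_i(c,w)^2$ for all $(c,w)$, already for one block and Gaussian errors.*

*(c) For fits with flat uncertainties and without partners: the guarantee in (a) with any constant $\gamma$.*

Parts (a) and (b) are proven in the Appendix. Part (c) shows that flat uncertainties need either the remainder in Theorem 1 or the partners in Theorem 2.

*Proof of (c).* Take a graph with $e\ge1$ edges and maximum cut $M$. The form $\mathcal L(c)=\sum_{(jk)}(c_j-c_k)^2$, summed over edges, has maximum $4M$ on the cube $|c_j|\le1$.

We measure each $c_j$ to be zero, with flat range $\pm1$ and Gaussian variance $1/(128e^2)$. We add one rate $\eta\mathcal L(c)$ with data $1/\eta$ and unit error. Then

$$
D\equiv\chi^2-\eta^{-2}=-2\mathcal L+\eta^2\mathcal L^2+128e^2\sum_j(|c_j|-1)_+^2 .
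$$

With $t=\max_j(|c_j|-1)_+$ and $M\le e$,

$$
D\ \ge\ -8M(1+t)^2+128e^2t^2\ >\ -8M-1 ,
$$

and the middle expression is positive for $t\ge1$. A maximum cut gives $D=-8M+16\eta^2M^2$.

For small $\eta$ the global minimum therefore has $|c_j|\le2$, and it lies in a cell with $K_1=16\eta e$. Choose $\eta$ inverse-polynomially small, such that $16\eta^2e^2\le1/2$ and $\gamma K_1^2\le1/4$. By Markov's inequality, the assumed algorithm returns a point with $|D+8M|<1$ with probability at least $1/2$. This determines $M$, which is NP-hard. ∎

## 5 Outlook

Sampling and gradient descent give profile likelihoods quickly, but bound χ² from one side only. We have supplied the other side.

For Gaussian fits, a semidefinite program of the size of the parameter space certifies a cell up to $\frac23\sum_iK_i^2$. Any smaller error can be reached at a cost that is exponential only in the directions with significant squared terms. Non-interfering partners give a corresponding guarantee for flat and Poisson uncertainties. Both constants are optimal, and the leading-order four-quark fit to top pair cross sections is exactly convex.

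These results have limits. We have not implemented the method and make no claim about its run time relative to the five hours of Ref. [1]. For a fit with many strongly quadratic directions the number of cells can be prohibitive. The color and parity arguments hold at leading order and for profiles in the octet coefficients, whereas Refs. [2,3] use next-to-leading-order predictions. We do not know whether $\rho_\beta$ is optimal at fixed block size. Finally, we certify $\Delta\chi^2$ itself, and converting it into a confidence level is a separate problem [19].

A natural next step is to combine the two approaches: the flow proposes the anchors, and the convex programs prove that nothing better was missed.

## A Hardness of approximation

The reduction adapts the construction and decoding argument of Refs. [11,20] to a least-squares objective with $r$ copies.

#### Smooth label cover

An instance consists of a regular graph $(V,E)$ and, for each edge $e$ and endpoint $v$, a map $\pi_{ev}:\{1,\dots,I\}\to\{1,\dots,J\}$. A labeling of the vertices satisfies an edge if its two labels have the same image.

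We use the following theorem [11], as stated in Sec. 2 of Ref. [20]. For all $\zeta,\gamma_s>0$ there are constants $I$, $J$ and $t$, with $t$ depending only on $\zeta$, such that it is NP-hard to distinguish between two cases:

- YES: some labeling satisfies all edges.
- NO: every labeling satisfies less than a fraction $\zeta$ of the edges.

The instances have three further properties:

1. For each vertex $v$ and labels $j\ne j'$, at most a fraction $\gamma_s$ of the edges at $v$ have $\pi_{ev}(j)=\pi_{ev}(j')$.
2. Each fiber of each $\pi_{ev}$ has at most $t$ elements.
3. Any fraction $\delta$ of the vertices spans at least a fraction $\delta^2/2$ of the edges.

#### The fit

Let $\mathcal H$ be the linear space of families $u=(u_v)_{v\in V}$, with $u_v\in\mathbb R^I$, such that for each edge $e=(v,v')$ and each $l\le J$

$$
\sum_{j:\ \pi_{ev}(j)=l}u_v(j)=\sum_{j:\ \pi_{ev'}(j)=l}u_{v'}(j). \tag{17}
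$$

We introduce $m=2^I|V|$ bins, labeled by $v\in V$ and $\varsigma\in\{\pm1\}^I$. For $w_1,\dots,w_r\in\mathcal H$ define

$$
Z_{v\varsigma}=\sum_{\alpha=1}^r(w_{\alpha v}\cdot\varsigma)^2
\qquad\text{and}\qquad
\mathcal E(w)=\frac1m\sum_{v,\varsigma}(Z_{v\varsigma}-1)^2 .
$$

In the YES case, the unit vectors of a satisfying labeling define $u^*\in\mathcal H$ with $(u^*_v\cdot\varsigma)^2=1$ in every bin.

**Lemma.** *Let $\gamma_r=2/(r+2)$ and $0<\epsilon<\gamma_r$. For suitable $\zeta$ and $\gamma_s$, the NO case implies $\mathcal E(w)\ge\gamma_r-\epsilon$ for all $w$.*

*Proof.* At a vertex $v$, let $N=\sum_\alpha w_{\alpha v}w_{\alpha v}^T$ and $s=\operatorname{tr}N$. Since $N$ has rank at most $r$, we have $\operatorname{tr}N^2\ge s^2/r$. Averaging over $\varsigma$ gives

$$
\mathcal E_v=(s-1)^2+2\operatorname{tr}N^2-2\sum_jN_{jj}^2\ \ge\ \gamma_r-2\sum_jN_{jj}^2 ,
$$

because the minimum of $(s-1)^2+2s^2/r$ is $\gamma_r$. As $\mathcal E_v$ is the squared mean plus the variance, we also have $\mathcal E_v\ge(s-1)^2$.

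Suppose $\mathcal E(w)<\gamma_r-\epsilon$. Then at least a fraction $\epsilon/2$ of the vertices have $\mathcal E_v<\gamma_r-\epsilon/2$. At those vertices $s<2$ and $\sum_jN_{jj}^2>\epsilon/4$, so some $N_{jj}$ exceeds $\epsilon/8$.

By the pigeonhole principle, there are one copy $u=w_\alpha$ and a set $V'$ containing at least a fraction $\delta=\epsilon/(2r)$ of the vertices, on which

$$
\|u_v\|^2<2\qquad\text{and}\qquad\max_j|u_v(j)|\ge\tau\equiv\sqrt{\frac{\epsilon}{8r}} .
$$

For $v\in V'$ define

$$
A_v=\{j:|u_v(j)|\ge\tau/2\},\qquad B_v=\{j:|u_v(j)|\ge\tau/(4t)\}.
$$

They have at most $8/\tau^2$ and $32t^2/\tau^2$ elements, respectively.

Call an edge inside $V'$ *good* if both of its maps are injective on the respective sets $B_v$. By properties 1 and 3, the good edges make up at least a fraction $\delta^2/2-\gamma_s(32t^2/\tau^2)^2$ of $E$.

On a good edge $(v,v')$, pick $j$ with $|u_v(j)|\ge\tau$. By property 2, the sum over its fiber exceeds $3\tau/4$ in modulus. By Eq. (17), so does the sum over the matching fiber at $v'$. That fiber contains at most one element of $B_{v'}$, and its other entries add up to less than $\tau/4$ in modulus. It must therefore contain an element of $A_{v'}$.

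Labels drawn uniformly from the sets $A_v$ thus satisfy each good edge with probability at least $\tau^4/64$. Choose $\zeta=\delta^2\tau^4/256$, which fixes $t$. Then choose $\gamma_s$ so small that the good fraction is at least $\delta^2/4$. Some labeling now satisfies a fraction $\zeta$ of the edges, contradicting the NO case. ∎

#### Proof of Theorem 3(a)

Use one copy $w\in\mathcal H$ as the fit parameters, with rates $Z_{v\varsigma}$, data 1 and unit errors. Then $\chi^2=m\mathcal E$. Take the cell with all $K_i=1$ and a ball large enough to contain every labeling.

In the YES case this cell contains $u^*$, which has $\chi^2=0$. The algorithm then returns $\langle\chi^2\rangle\le\gamma m$. In the NO case every point has $\chi^2\ge(2/3-\epsilon)m$.

Choose $\epsilon<2/3-\gamma$. By Markov's inequality, in the YES case the algorithm finds a point below the NO threshold with constant probability. This decides an NP-hard problem with one-sided error. ∎

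#### Proof of Theorem 3(b)

Use $r$ partners and an interfering copy $c\in\mathcal H$, with rates $(c_v\cdot\varsigma)^2+Z_{v\varsigma}$, data 1 and unit errors. Add the linear observables $c_v\cdot\varsigma$, with data 0 and variance $1/2$.

With $q=(c_v\cdot\varsigma)^2$, each pair of bins contributes

$$
(q+Z-1)^2+2q=(Z-1)^2+q^2+2qZ\ \ge\ (Z-1)^2 .
$$

In the NO case every point therefore has $\chi^2\ge(\gamma_r-\epsilon)m$.

In the YES case, compare with $c=0$, $w_1=\sqrt\lambda\,u^*$ and all other partners zero. The guarantee gives

$$
\langle\chi^2(x)\rangle\le m\min_\lambda\big[(1-\lambda)^2+\rho\lambda^2\big]=\frac{\rho}{1+\rho}\,m .
$$

For $\rho<2/r$ this is less than $\gamma_rm$. We conclude as in part (a). ∎
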